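\documentclass[11pt,letterpaper]{amsart}
\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bfe{\mathbf{e}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{Span}

\title[Twisted derived equivalences from a reflection]{Twisted derived equivalences of hyper-K\"ahler varieties of $K3^{[n]}$-type from a single reflection}
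\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Zhang conjectured that a Hodge isometry between the Markman--Mukai lattices of two hyper-K\"ahler varieties of $K3^{[n]}$-type yields an equivalence of naturally twisted derived categories, and proved this when the two distinguished vectors span a primitive sublattice. We give a short proof of that theorem. It has the same geometric inputs as the original, but replaces Zhang's Torelli-type criterion by an identity between two reflections and one explicit bundle on the square of a $K3$ surface.

We also recover the derived equivalence of fine moduli spaces of equal dimension on a $K3$ surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties in this paper are complex and projective, and $n\geq 2$. The second cohomology of a hyper-K\"ahler variety $X$ of $K3^{[n]}$-type is the orthogonal complement of a vector $v$ of square $2n-2$ in a unimodular lattice $L(X)$, the Markman--Mukai lattice. If $X$ is a moduli space of stable objects on a $K3$ surface $S$, then $L(X)$ is the Mukai lattice of $S$, and it determines $D^b(S)$. One would like to know what $L(X)$ says about sheaves on $X$ itself.

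An answer was proposed by Zhang \cite{Z}. The choice between $v$ and $-v$ fixes an orientation of $L(X)$, and we write $(L(X),v)$ for the oriented lattice. It also fixes a class
\[\theta_v\in H^2(X,\mu_{2n-2}),\qquad \theta_{-v}=-\theta_v,\]
which goes back to Markman \cite{Mar20} and has an image $[\theta_v]\in\Br(X)$. The definitions are recalled in Section \ref{sec:lattice}.

\begin{conjecture}[{\cite[Conjecture 1.2]{Z}}]\label{conj:main}
Let $X,Y$ be hyper-K\"ahler varieties of $K3^{[n]}$-type and let
\[\phi:(L(X),v)\to(L(Y),w)\]
be a Hodge isometry, not required to send $v$ to $w$. Put $\epsilon=1$ if $\phi$ preserves the orientations and $\epsilon=-1$ otherwise. Then
\[D^b(X,[n\theta_v])\cong D^b(Y,[\epsilon n\theta_w]).\]
\end{conjecture}

We give new proofs of the four statements below, all of which are due to Zhang. The first is a cohomological form of the conjecture.

\begin{theorem}[{\cite[Theorem 1.3]{Z}}]\label{thm:lattice}
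In the situation of Conjecture \ref{conj:main}, the twisted extended Mukai lattices are related by a Hodge isometry
\[\widetilde H\Big(X,\frac{\delta_v}{2n-2},\ZZ\Big)\cong\widetilde H\Big(Y,\frac{\delta_w}{2n-2},\ZZ\Big),\]
which preserves the orientations exactly when $\phi$ does.
\end{theorem}

Here $\delta_v,\delta_w$ are the integral lifts of $\theta_v,\theta_w$ described in Subsection \ref{subsec:theta}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{Z}}]\label{thm:main}
If $\Span(\phi(v),w)=\ZZ\phi(v)+\ZZ w$ is a primitive sublattice of $L(Y)$, then the conclusion of Conjecture \ref{conj:main} holds.
\end{theorem}

It applies to the moduli spaces $M_w$ of objects with Mukai vector $w$ on a $K3$ surface that are stable for a generic stability condition.

\begin{theorem}[{\cite[Theorem 1.5]{Z}}]\label{thm:k3}
For a projective $K3$ surface $S$ and a primitive $w\in\widetilde H^{1,1}(S,\ZZ)$ of square $2n-2$, we have
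\[D^b(M_w,[n\theta_w])\cong D^b(S^{[n]})\cong D^b(M_w,[-n\theta_w]).\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.6]{Z}}]\label{cor:fine}
Let $v,w\in\widetilde H^{1,1}(S,\ZZ)$ be primitive of square $2n-2$. Suppose that $n=2$, or that each of $M_v,M_w$ is birational to a fine moduli space of stable sheaves. Then $D^b(M_v)\cong D^b(M_w)$.
\end{corollary}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{Z}; the related equivalences of Hartlieb and Shah \cite{HS} require a Lagrangian fibration. Like \cite{Z}, we take two geometric results from the literature: the twisted D-equivalence theorem of Maulik, Shen, Yin and Zhang \cite{MSYZ}, and the equivalences given by Markman's projectively hyperholomorphic bundles \cite{Mar24,KK,MSYZ}. They are stated as Theorems \ref{thm:D} and \ref{thm:bundle}. No result of \cite{Z} is used.

The simplification lies in the passage from these inputs to Theorem \ref{thm:main}. In \cite{Z}, one lifts $\phi$ to the extended Mukai lattices and applies a Torelli-type criterion \cite[Theorem 3.8]{Z}, whose proof has three cases. In the general case, two $K3$ surfaces are constructed from their periods, and one is recognized as a moduli space of sheaves on the other. Fineness is arranged with Dirichlet's theorem, local freeness comes from a criterion of Yoshioka, and the action of the universal bundle is then compared with the given isometry.

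Our argument stays inside $L(X)=L(Y)$, identified by $\phi$. If $w\neq\pm v$, we choose the sign of $w$ so that $\pair vw\leq0$, which forces $r=\frac12(v-w)^2\geq2$. We take an isotropic $\xi$ with $\pair\xi v=\pair\xi w=-1$ and put
\[u=v-w+r\xi .\]
This is a primitive class in $H^2(X,\ZZ)$, and the reflections in $u$ and in $v-w$ differ by an integral isometry. Consequently, only the Mukai vector $(r,H,1)$ on a $K3$ surface of degree $2r$ is needed. Its moduli space is the surface itself, and its universal bundle is given by one exact sequence. None of the steps listed in the previous paragraph remains. We do not reprove Zhang's criterion, which also covers other Brauer classes, and we do not settle Conjecture \ref{conj:main} in general.

Several ideas are borrowed. The reflection in $v-w$ and the freedom to change the sign of $w$ occur in \cite[Section 3.6]{Z}, where the latter serves to make $r$ nonzero. Our condition on $\xi$ is a reformulation of Assumption $(\dagger)$ there. Reducing a rational isometry to a model reflection is the method of cyclic isometries of Buskin \cite{Bus} and Markman \cite{Mar24}, and a footnote in \cite{Z} observes that the isometries in question are cyclic. Twisted equivalences were attached to reflections by Huybrechts \cite{Huy19} for $K3$ surfaces, and by Kapustka and Kapustka \cite[Section 3]{KK} in Picard rank one, with explicit Brauer classes for certain fourfolds. Proposition \ref{prop:reflection} is a version of these results. The isomorphism in Lemma \ref{lem:model} is Tyurin's \cite{Tyu}, and its relation to reflections is discussed by Nikulin \cite{Nik}.

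\section{Lattice-theoretic preparations}\label{sec:lattice}
In this section $X$ and $Y$ are hyper-K\"ahler varieties of $K3^{[n]}$-type. We describe $\theta_v$ by isotropic vectors of $L(X)$ and deduce Theorem \ref{thm:lattice}. The proof of Theorem \ref{thm:main} needs only the first two subsections.

\subsection{Orientations and parallel transport}
The lattice $L(X)$ is even and unimodular of signature $(4,20)$, and $H^2(X,\ZZ)=v^\perp$ for a primitive vector $v$ of square $2n-2$. The Hodge structure of $H^2(X,\ZZ)$ is extended by declaring $v$ to be of type $(1,1)$. For a moduli space $M_v$ on a $K3$ surface $S$, this is the inclusion $v^\perp\subset\widetilde H(S,\ZZ)$, where
\[\pair{(a,c,b)}{(a',c',b')}=c\cdot c'-ab'-a'b;\]
see \cite[Section 9]{Mar11} and \cite[Section 1]{BHT}. For $S^{[n]}$ we have $v=(1,0,1-n)$ and
\[H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad\delta=(1,0,n-1).\]

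To orient a lattice is to orient, continuously, its maximal positive definite real subspaces. If $\sigma$ is a symplectic form and $h$ is a K\"ahler class, then $H^2(X,\ZZ)$ is oriented by $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,h)$ and $(L(X),v)$ is oriented by $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,h,v)$. The \emph{sign} of an isometry between oriented lattices is $1$ if it preserves the orientations and $-1$ otherwise. The reflection
\[\rho_u(x)=x-\frac{2\pair xu}{u^2}\,u\]
has sign $-1$ if $u^2>0$ and sign $1$ if $u^2<0$. We use two standard facts.

\begin{enumerate}
\item[(P)] An isometry $H^2(X,\ZZ)\to H^2(Y,\ZZ)$ is a parallel transport operator exactly when it has sign $1$ and extends to an isometry $L(X)\to L(Y)$ \cite[Theorem 9.8]{Mar11}. In particular, if an isometry $g:(L(X),v)\to(L(Y),w)$ has sign $\epsilon$ and $g(v)=w$, then $\epsilon g$ restricts to a parallel transport operator.
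\item[(E)] An even unimodular lattice of signature $(p,q)$ with $p,q\geq2$ is determined by its signature and contains the hyperbolic plane $U$. Its isometry group is transitive on the primitive vectors of a given square \cite[Chapter 14, Section 1]{Huy16}. Since $U$ has primitive vectors of every even square, each vector of such a lattice lies in a copy of $U$.
\end{enumerate}

\subsection{The class $\theta_v$}\label{subsec:theta}
Call $\xi\in L(X)$ \emph{admissible for $v$} if
\[\xi^2=0,\qquad\pair\xi v=-1.\]
Such vectors exist by (E), since $(0,0,1)$ is admissible for $(1,0,1-n)$. Set
\[\delta_v=v+(2n-2)\xi\in H^2(X,\ZZ).\]
The classes so obtained are exactly the $\delta$-classes of \cite{Z}, that is, the classes in $H^2(X,\ZZ)$ of square $2-2n$ and divisibility $2n-2$ which are congruent to $v$ modulo $(2n-2)L(X)$. Two admissible vectors differ by an element of $H^2(X,\ZZ)$. Hence the reduction $\theta_v$ of $\delta_v$ modulo $2n-2$ does not depend on $\xi$, and $\theta_{-v}=-\theta_v$.

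We write $[B]$ for the image of $B\in H^2(X,\QQ)$ in
\[\Br(X)=H^2(X,\QQ)\big/\big(H^2(X,\ZZ)+\Pic(X)_\QQ\big).\]
The class $[\theta_v]$ is represented by $\frac{\delta_v}{2n-2}=\xi+\frac v{2n-2}$. So for $B\in H^2(X,\QQ)$ and $k\in\ZZ$,
\begin{equation}\label{eq:brauer}
B-k\xi\in L(X)_\QQ\text{ is of type }(1,1)\quad\Longrightarrow\quad[B]=[k\theta_v].
\end{equation}

\begin{lemma}\label{lem:xi}
If $v,w\in L(X)$ span a primitive sublattice of rank two, then there is $\xi\in L(X)$ with $\xi^2=0$ and $\pair\xi v=\pair\xi w=-1$.
\end{lemma}
\begin{proof}
By (E), choose a hyperbolic plane $U_1$ containing $v$, and a hyperbolic plane $U_2\subset U_1^\perp$ containing the projection of $w$ to $U_1^\perp$. Then $\Span(v,w)$ is primitive in the unimodular lattice $W=U_1\oplus U_2$, so some $x\in W$ has $\pair xv=\pair xw=-1$. The lattice $W^\perp$ contains a hyperbolic plane, hence a vector $y$ with $y^2=-x^2$. Take $\xi=x+y$.
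\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}
Let $e,f$ be an isotropic basis of $U$ with $\pair ef=-1$. For $B\in H^2(X,\QQ)$, define a rational isometry of $H^2(X,\ZZ)\oplus U$ by
\[\bfe^B(ae+x+bf)=ae+(x+aB)+\Big(b+\pair xB+\frac{aB^2}2\Big)f.\]
The twisted extended Mukai lattice $\widetilde H(X,B,\ZZ)$ is $H^2(X,\ZZ)\oplus U$, with $(2,0)$-part $\CC\,\bfe^B(\sigma)$ and with the orientation given by $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,e-\frac{h^2}2f,h)$.

Take $B=\frac{\delta_v}{2n-2}$. As a group, $L(X)=H^2(X,\ZZ)\oplus\ZZ\xi$, and
\[j:L(X)\to\widetilde H(X,B,\ZZ),\qquad j(x+k\xi)=-ke+x+\pair x\xi f\]
preserves squares. It agrees with $\bfe^B$ on $H^2(X,\ZZ)$, so it respects the Hodge structures. Its image is unimodular and therefore splits off. Comparing signatures and discriminants gives a Hodge isometry
\[\widetilde H(X,B,\ZZ)\cong L(X)\oplus\langle2-2n\rangle,\]
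where the last summand is of type $(1,1)$. Scale $h$ so that $h^2=\frac1{2n-2}$. Then
\[j(v)=(2n-2)e+\delta_v-f=(2n-2)\,\bfe^B\Big(e-\frac{h^2}2f\Big).\]
As $\bfe^B$ is joined to the identity by the path $\bfe^{tB}$, the map $j$ has sign $-1$. The same holds for $Y$, so $\phi\oplus\id$ is the required isometry.\qed

\section{Equivalences via reflections}
We first state the two geometric inputs. We then apply them to one explicit bundle and prove Theorem \ref{thm:main}.

\subsection{The twisted D-equivalence theorem}
\begin{theorem}[\cite{MSYZ,Mar11}]\label{thm:D}
Let $X,Y$ be hyper-K\"ahler varieties of $K3^{[n]}$-type. If a parallel transport operator $g:H^2(X,\ZZ)\to H^2(Y,\ZZ)$ is a Hodge isometry, then $D^b(X,[B])\cong D^b(Y,[g(B)])$ for every $B\in H^2(X,\QQ)$.
\end{theorem}

For $g$ induced by a birational map, this is \cite[Theorem 0.3]{MSYZ}. By \cite[Theorems 1.6 and 6.18]{Mar11}, a general $g$ differs from such an operator by reflections in divisor classes, and these act trivially on the Brauer group.

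\subsection{Markman's hyperholomorphic bundles}
Let $r\geq2$ and $s\geq1$ be coprime. Let $S$ be a $K3$ surface whose Picard group is generated by an ample class $H$ with $H^2=2rs$. The moduli space $M$ of stable sheaves with Mukai vector $(r,H,s)$ is a $K3$ surface and is fine \cite{Muk}. Suppose that these sheaves are locally free. Let $\cU$ be a universal bundle on $M\times S$, and write
\[c_1(\cU)=\alpha+\beta,\qquad\alpha\in H^2(M,\ZZ),\quad\beta\in H^2(S,\ZZ).\]
The K\"unneth component in $H^2\otimes H^2$ of
\[\kappa_2(\cU)=\ch_2(\cU)-\frac{c_1(\cU)^2}{2r}\]
is a Hodge isometry $H^2(M,\QQ)\to H^2(S,\QQ)$. Multiply it by $\pm1$ so that it preserves orientations, call the result $F_\cU$, and put
\[F=F_\cU\oplus\id_\delta:H^2(M^{[n]},\QQ)\to H^2(S^{[n]},\QQ).\]

\begin{theorem}[\cite{Mar24,KK,MSYZ}]\label{thm:bundle}
Let $X$ be a hyper-K\"ahler variety of $K3^{[n]}$-type and let $\tau:H^2(M^{[n]},\ZZ)\to H^2(X,\ZZ)$ be a parallel transport operator. There are a hyper-K\"ahler variety $Y'$ and a parallel transport operator $\tau':H^2(S^{[n]},\ZZ)\to H^2(Y',\ZZ)$ such that $\tau'F\tau^{-1}$ is a rational Hodge isometry and
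\[D^b\Big(X,\Big[\tau\Big(\frac\alpha r+\frac\delta2\Big)\Big]\Big)\cong D^b\Big(Y',\Big[-\tau'\Big(\frac\beta r+\frac\delta2\Big)\Big]\Big).\]
\end{theorem}

This is \cite[Lemma 1.1 and Theorem 1.3(c)]{MSYZ}, with markings replaced by parallel transport operators. In detail, $F$ is the isometry attached to Markman's bundle $\cU^{[n]}$ on $M^{[n]}\times S^{[n]}$ \cite[Corollary 7.3]{Mar24}. The cited lemma completes $X$, marked by $\tau$, to a deformation $(X,Y')$ of $(M^{[n]},S^{[n]})$ in the moduli space of Hodge isometries. The manifold $Y'$ has a rational $(1,1)$-class of positive square, so it is projective \cite{Huy99}. The cited theorem gives an equivalence whose twists are the first component, and minus the second component, of
\[\frac{c_1(\cU^{[n]})}{\rk\cU^{[n]}}=\Big(\frac\alpha r\pm\frac\delta2,\ \frac\beta r\pm\frac\delta2\Big);\]
see \cite[(7.11)]{Mar24} and \cite[Section 2.3]{MSYZ}. The signs in front of $\frac\delta2$ do not affect the Brauer classes.

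\subsection{The Mukai vector $(r,H,1)$}
We use Theorem \ref{thm:bundle} only for $s=1$, where all of its data can be written down.

\begin{lemma}\label{lem:model}
Let $s=1$. Then $M\cong S$, and there is a locally free universal sheaf $\cU$ with $\alpha=\beta=H$ and $F_\cU=-\rho_H$.
\end{lemma}
\begin{proof}
Since $\Pic(S)=\ZZ H$ and $H^2=2r\geq4$, the class $H$ is very ample \cite{SD}, with $h^0(H)=r+2$ and $h^1(H)=0$. Let $\cK$ be the kernel of $H^0(H)\otimes\cO_S\to\cO_S(H)$. Its fibre at $x$ is $K_x=H^0(\cI_x(H))$, which generates $\cI_x(H)$. Evaluation on the second factor of $S\times S$ therefore gives an exact sequence
\begin{equation}\label{eq:E}
0\to\cE\to p_1^*\cK\to\cI_\Delta\otimes p_2^*\cO_S(H)\to0.
\end{equation}
The diagonal is smooth of codimension two, so $\cE$ is locally free of rank $r$. The sheaf $\cI_\Delta$ is flat over the first factor, so \eqref{eq:E} restricts on $\{x\}\times S$ to
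\begin{equation}\label{eq:Ex}
0\to\cE_x\to K_x\otimes\cO_S\to\cI_x(H)\to0.
\end{equation}
Thus $H^0(\cE_x)=0$, and $\cE_x$ has Mukai vector $(r+1)(1,0,1)-(1,H,r)=(r,-H,1)$. Put $\cU=\cE^\vee$.

The bundle $\cE_x$, and hence $\cU_x$, is slope stable. Otherwise $\cE_x$ has a saturated subsheaf $A$ of rank $k$, with $0<k<r$, such that $c_1(A)$ is a nonnegative multiple of $H$. The nonzero map $\det A\to\bigwedge^kK_x\otimes\cO_S$ forces $\det A\cong\cO_S$ and is constant. So $A$ agrees generically with $W\otimes\cO_S$ for a subspace $W\subset K_x$. Both are saturated in $K_x\otimes\cO_S$, so they are equal. This contradicts $H^0(\cE_x)=0$.

Dualizing \eqref{eq:Ex} gives a map $K_x^\vee\otimes\cO_S\to\cU_x$ with cokernel $\cO_x$. It is surjective on global sections, because $\operatorname{Ext}^1(\cI_x(H),\cO_S)=H^1(\cI_x(H))^\vee=0$. Hence $x$ is the unique point where $\cU_x$ is not globally generated. The classifying morphism $S\to M$ is thus an injective morphism of $K3$ surfaces. It is therefore an isomorphism, and $\cU$ is universal.

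Finally, with $H_i=p_i^*H$, sequence \eqref{eq:E} gives
\[c_1(\cU)=H_1+H_2,\qquad\ch_2(\cU)=[\Delta]-\tfrac12(H_1^2+H_2^2).\]
The component of $\kappa_2(\cU)$ in $H^2\otimes H^2$ is that of $[\Delta]-\frac1rH_1H_2$, which acts by $c\mapsto c-\frac1r\pair cHH=\rho_H(c)$. This map has sign $-1$, so $F_\cU=-\rho_H$.
\end{proof}

\subsection{The equivalence attached to a reflection}
\begin{proposition}\label{prop:reflection}
Let $X,Y$ be hyper-K\"ahler varieties of $K3^{[n]}$-type, let $\xi$ be admissible for $v$, and let $\delta_v=v+(2n-2)\xi$. Let $u\in L(X)$ be primitive and orthogonal to $v$ and $\xi$, with $u^2=2r\geq4$. Suppose that
\[G:H^2(X,\QQ)\to H^2(Y,\QQ)\]
is a Hodge isometry and that $G\rho_u$ is an integral parallel transport operator. Then
\[D^b(X,[B])\cong D^b(Y,[G(B)]),\qquad\text{where }B=\frac ur+\frac{\delta_v}2.\]
\end{proposition}
\begin{proof}
Take any polarized $K3$ surface $(S,H)$ with $\Pic(S)=\ZZ H$ and $H^2=2r$. The vectors $v,\xi$ span a hyperbolic plane, so their orthogonal complement is even and unimodular of signature $(3,19)$. By (E), there is an isometry $\widetilde H(S,\ZZ)\to L(X)$ with
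\[(1,0,1-n)\mapsto v,\qquad(0,0,1)\mapsto\xi,\qquad H\mapsto u.\]
We may assume that it has sign $1$, after composing with the reflection in a vector of square $2$ in $H^\perp\subset H^2(S,\ZZ)$ if necessary. By (P), it restricts to a parallel transport operator $\tau:H^2(S^{[n]},\ZZ)\to H^2(X,\ZZ)$ with $\tau(H)=u$ and $\tau(\delta)=\delta_v$.

Apply Theorem \ref{thm:bundle} to $\tau$ and the bundle of Lemma \ref{lem:model}, for which $F=-\rho_\delta\rho_H$. We obtain $Y'$, $\tau'$ and a Hodge isometry
\[G'=-\tau'F\tau^{-1}=\tau'\rho_\delta\tau^{-1}\rho_u:H^2(X,\QQ)\to H^2(Y',\QQ).\]
Since $B=\tau(\frac Hr+\frac\delta2)$ and $G'(B)=-\tau'(\frac Hr+\frac\delta2)$, that theorem reads
\[D^b(X,[B])\cong D^b(Y',[G'(B)]).\]
The reflection $\rho_\delta$ has sign $1$ and is the restriction of $(a,c,b)\mapsto(-a,c,-b)$, so it is a parallel transport operator by (P). Hence so is the Hodge isometry
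\[G\,G'^{-1}=(G\rho_u)\,\tau\rho_\delta\tau'^{-1}.\]
Theorem \ref{thm:D} now gives $D^b(Y',[G'(B)])\cong D^b(Y,[G(B)])$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Use $\phi$ to identify $L(X)$ and $L(Y)$ with one Hodge lattice $L$. Then $\epsilon$ is the sign of $\id:(L,v)\to(L,w)$. Replacing $w$ by $-w$ negates both $\epsilon$ and $\theta_w$, so it changes neither the hypothesis nor the conclusion.

If $v$ and $w$ are proportional, we may thus assume that $v=w$. Then $\epsilon\cdot\id$ restricts to a parallel transport operator by (P), and Theorem \ref{thm:D} gives the result.

Otherwise we may assume that $\pair vw\leq0$. Take $\xi$ as in Lemma \ref{lem:xi}; it is admissible for both $v$ and $w$. Put
\[z=v-w,\qquad r=2n-2-\pair vw\geq2,\qquad u=z+r\xi.\]
We have $z^2=2r$, $\pair zv=r$ and $\pair z\xi=0$. Hence
\[\pair uv=\pair u\xi=0,\qquad u^2=2r,\qquad\rho_z(v)=w,\qquad\rho_z(\xi)=\xi.\]
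The vector $u$ is primitive. Indeed, a prime dividing $u$ divides $r=u^2/2$, because $L$ is even. It then divides $z=u-r\xi$, which is impossible because $\Span(v,w)$ is primitive of rank two.

Let $g=\rho_z\rho_u$. From $\rho_z(u)=-z+r\xi$ we get
\[g(x)=x-\frac{\pair xz}r\,z-\frac{\pair xu}r\,(-z+r\xi)=x+\pair x\xi z-\pair xu\xi.\]
So $g$ is an integral isometry of $L$, namely an Eichler transvection, and $g(v)=\rho_z(v)=w$. Being a product of two reflections in positive vectors, $g:(L,v)\to(L,w)$ has the same sign $\epsilon$ as the identity. By (P), the map $\epsilon g$ restricts to a parallel transport operator $H^2(X,\ZZ)\to H^2(Y,\ZZ)$.

Since $z$ is of type $(1,1)$, the map $G=\epsilon\rho_z:H^2(X,\QQ)\to H^2(Y,\QQ)$ is a Hodge isometry, and $G\rho_u=\epsilon g$. Proposition \ref{prop:reflection} yields $D^b(X,[B])\cong D^b(Y,[G(B)])$, where
\[B=\frac{z+r\xi}r+\frac{v+(2n-2)\xi}2=n\xi+\frac zr+\frac v2,\qquad G(B)=\epsilon\Big(n\xi-\frac zr+\frac w2\Big).\]
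The classes $z,v,w$ are of type $(1,1)$, so \eqref{eq:brauer} gives $[B]=[n\theta_v]$ and $[G(B)]=[\epsilon n\theta_w]$.\qed

\section{Proof of Theorem \ref{thm:k3}}
Now let $S$ be any projective $K3$ surface. Write $w=(a,kH,b)$ with $H\in\Pic(S)$ primitive, and let $v=(1,0,1-n)$. As in \cite[Section 4]{Z}, we make the span primitive by tensoring with a power of $H$. For $t\in\ZZ$, multiplication by $\bfe^{tH}=\ch(\cO_S(tH))$ is a Hodge isometry of $\widetilde H(S,\ZZ)$, and we put $v_t=\bfe^{tH}v$.

\subsection{A primitive span}
\begin{lemma}\label{lem:t}
The sublattice $\Span(v_t,w)\subset\widetilde H(S,\ZZ)$ is primitive for some $t\in\ZZ$.
\end{lemma}
\begin{proof}
We have $w-av_t=(0,(k-at)H,c)$ for an integer $c$ depending on $t$. If $a=\pm1$, take $t=ak$. Then $w^2=v_t^2-2ac$ forces $c=0$, and the span is $\ZZ w$.

Otherwise $N=(a^2-1)(2n-2)$ is nonzero. Let $t$ be the product of the primes that divide $N$ but not $k$. As the first coordinate of $v_t$ is $1$, it suffices to show that no prime $p$ divides $w-av_t$. Such a prime divides $k-at$ and $a^2v_t^2-w^2=N$. It does not divide $a$, because $w$ is primitive. By the choice of $t$, it then divides exactly one of $k$ and $at$, which is a contradiction.
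\end{proof}

\subsection{Conclusion}
The vector $(0,0,1)$ is admissible for $v$ and of type $(1,1)$, so $[\theta_v]=[\theta_{-v}]=0$ on $S^{[n]}$ by \eqref{eq:brauer}. Take $t$ as in Lemma \ref{lem:t} and apply Theorem \ref{thm:main} to
\[\bfe^{tH}:(L(S^{[n]}),\pm v)\to(L(M_w),w).\]
The two choices of generator give the two values of $\epsilon$. This proves Theorem \ref{thm:k3}.\qed

\begin{proof}[Proof of Corollary \ref{cor:fine}]
By Theorem \ref{thm:k3} and symmetry, it suffices to show that $[n\theta_w]=0$. For $n=2$ this holds because $\theta_w$ is $2$-torsion.

The Mukai vector of a fine moduli space of stable sheaves pairs to $-1$ with some integral class of type $(1,1)$ \cite[Corollary 4.6]{MM}. Birational maps induce Hodge parallel transport operators \cite[Section 3]{Mar11}, so by (P) this property passes to birational models. In the second case of the corollary, there is thus $x\in\widetilde H^{1,1}(S,\ZZ)$ with $\pair xw=-1$. If $\xi$ is admissible for $w$, then $\xi-x\in H^2(M_w,\ZZ)$, and \eqref{eq:brauer} gives $[\theta_w]=[\xi-x]=0$.
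\end{proof}

\end{document}
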